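\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title{Degenerate Allen-Cahn interfaces and the sliding method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Gaspar proved that, in a symmetric sphere of nonnegative Ricci curvature containing a cylinder, only the middle slice of the cylinder is a limit interface for the Allen-Cahn equation. We give a short proof of their theorem, in which the other slices are excluded by the elliptic maximum principle alone.
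\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of J. Chen and P. Gaspar \cite{CG}, which exhibits connected, degenerate minimal hypersurfaces that no sequence of Allen-Cahn solutions can approximate. The ambient space is a rotationally symmetric sphere, and the proof consists of three observations:
\begin{enumerate}
    \item[(i)] there is an odd solution $v$ which increases from the south pole to the north pole;
    \item[(ii)] any solution which is close to $1$ on slightly more than the northern hemisphere lies above $v$; and
    \item[(iii)] moving $v$ southwards produces subsolutions, which force such a solution to be the constant $1$.
\end{enumerate}
\medskip

On a closed Riemannian manifold $(M^n,g)$, $n\geq 3$, the \emph{Allen-Cahn equation} with parameter $\e>0$,
\begin{equation}\label{AC}
\Delta u=\e^{-2}W'(u), \tag{AC}
\end{equation}
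describes the critical points of $E_\e(u)=\int_M \frac{\e}{2}|\nabla u|^2+\frac1\e W(u)$. We allow any symmetric double-well potential, such as $(1-u^2)^2/4$. That is, $W$ is smooth and even, $W(1)=0<W''(1)$, and $W'$ is negative on $(0,1)$ and positive on $(1,\infty)$. Evaluating \eqref{AC} at the extrema of a solution shows that $|u|\leq 1$.

Let $\sigma=\int_{-1}^1\sqrt{W(y)/2}\,dy$, and write $|\Sigma|$ for the multiplicity one varifold of a hypersurface $\Sigma$. The varifold associated to a solution $u$ is the weighted sum of its level sets,
\begin{equation}\label{varifold}
V_u=\int_{-1}^1 \big|\{u=y\}\big|\,\sqrt{W(y)/2}\,dy .
\end{equation}
A closed connected hypersurface $\Sigma$ is a \emph{limit interface with multiplicity} $m\geq1$ if $V_{u_j}\to m\sigma|\Sigma|$ for some solutions $u_j$ with parameters $\e_j\to0$ and bounded energy. As part of the basic convergence theorem of Hutchinson-Tonegawa \cite[Theorem 1]{HT} (see \cite{Guaraco} for manifolds), one then has
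\begin{equation}\label{uniform}
|u_j|\to1 \quad\text{uniformly on compact subsets of } M\setminus\Sigma .
\end{equation}
Sometimes, as in \cite{CG}, the Morse indices are also required to be bounded. The theorem below holds with either convention, see Remark \ref{index}.

Every nondegenerate separating minimal hypersurface is a limit interface, by the work of Pacard and Ritor\'e \cite{PR}, and Caju-Gaspar \cite{CajuGaspar} extended this to hypersurfaces whose Jacobi fields come from ambient isometries. Obstructions were found by Guaraco-Marques-Neves \cite{GMN} for strictly stable hypersurfaces, and by Mantoulidis \cite{Mantoulidis} for certain unions of slices of a product with a circle. The following result provides examples which are connected and separating.

\begin{thmA}[Chen-Gaspar \cite{CG}]
Consider a metric $\tilde g$ on $S^n\subset\R^{n+1}$ with $\Ric_{\tilde g}\geq0$, and set $\Sigma_t=\{x_1=t\}$. Assume that:
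\begin{enumerate}
    \item[(i)] $\tilde g$ is preserved by $\mathrm{O}(n)$, acting on $(x_2,\dots,x_{n+1})$, and by the reflection $\tau$ which changes the sign of $x_1$;
    \item[(ii)] for some $\delta\in(0,1)$ and $r>0$, the band $\{|x_1|\leq\delta\}$ is isometric to $[-r,r]\times S^{n-1}$, so that it is foliated by the degenerate stable minimal spheres $\Sigma_t$.
\end{enumerate}
Then $\Sigma_0$ is the limit interface, with multiplicity one, of a family of solutions defined for all small $\e$. If $0<|t|<\delta$, then $\Sigma_t$ is not a limit interface with any multiplicity.
\end{thmA}

The proof in \cite{CG}, which is the only earlier one known to us, has two stages. First, a comparison lemma from \cite{GMN} is applied to the nodal domains of a solution $u$, to show that $u$ and $-u\circ\tau$ are ordered. Then ordered pairs are excluded by extending Hiesmayr's Frankel-type theorem \cite{H} to nonnegative Ricci curvature. For this one perturbs a solution by its first eigenfunction, runs the parabolic flow, proves that the limit is stable, and appeals to the classification of stable solutions by Farina-Sire-Valdinoci \cite{FSV}.

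We use none of these ingredients. The curvature enters only through the fact that the mean curvature $h$ of the parallel spheres is a nonincreasing function of arclength $s$. If $v(s)$ is an increasing solution, the translate $v(s+c)$ fails to solve \eqref{AC} by exactly
\[\big(h(s)-h(s+c)\big)\,v'(s+c),\]
which is nonnegative for $c\geq0$. This one computation replaces the Frankel-type theorem.\medskip

The technique is the sliding method of Berestycki-Nirenberg \cite{BN}. Starting the sliding by means of the convexity of $W$ near its wells is a familiar device in $\R^n$, see Berestycki-Hamel-Monneau \cite{BHM}. The closest argument we know is the comparison with translates of the heteroclinic solution by Hamel-Liu-Sicbaldi-Wang-Wei \cite[Section 2]{HLSWW}. On manifolds, sliding subsolutions were used in \cite{GMN} near strictly stable hypersurfaces, and Henry-Petean \cite{HP} recently used the strict monotonicity of $h$ to locate the zeros of solutions depending on one variable. We construct $v$ by the usual odd minimization, as in \cite{CGGM,CG}.

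\section{Rotational metrics and Proof of Theorem A}

In this section $\tilde g$ is as in Theorem A. We first construct the solutions which approximate $\Sigma_0$, and then use them as barriers for all other solutions.

\subsection{The metric and the maximum principle}

Let $s\in[-L,L]$ be the signed distance to $\Sigma_0$, with the sign of $x_1$. By (i), away from the poles $s=\pm L$ we have $\tilde g=ds^2+\rho(s)^2g_{S^{n-1}}$, where $\rho$ is smooth and even on $[-L,L]$, positive in the interior and zero at $\pm L$. For a function $\phi$ of $s$,
\[\Delta\phi=\rho^{1-n}(\rho^{n-1}\phi')'=\phi''+h\phi',\qquad h=(n-1)\rho'/\rho .\]
Since $\Ric_{\tilde g}(\partial_s,\partial_s)=-(n-1)\rho''/\rho$ is nonnegative,
\begin{equation}\label{h}
h'=(n-1)\,\frac{\rho\rho''-(\rho')^2}{\rho^2}\leq0 .
\end{equation}

By a \emph{subsolution} we mean a Lipschitz function $w$ on $S^n$ with $\Delta w\geq\e^{-2}W'(w)$ weakly. We use the strong maximum principle in the following form: \emph{if $u$ is a solution and $w\leq u$ is a subsolution, then either $w<u$ everywhere or $w\equiv u$.} This is the linear result \cite[Theorem 8.19]{GT} applied to $w-u\leq0$, which satisfies $\Delta(w-u)\geq K(w-u)$ for a large constant $K>0$.

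\subsection{Construction of the odd solution}

\begin{lem}\label{odd}
For all small $\e$ there is a solution $v=v_\e(s)$ of \eqref{AC} which is odd in $s$ and satisfies
\[v'>0 \ \text{ on } (-L,L),\qquad v'(\pm L)=0,\qquad 0<v(L)<1 .\]
As $\e\to0$, the energies $E_\e(v_\e)$ stay bounded and $v_\e(a)\to1$ for every $a\in(0,L)$.
\end{lem}

\begin{proof}
Minimize $E_\e$ among the functions in $W^{1,2}(S^n)$ which depend only on $s$ and are odd. Replacing $v$ by $\sgn(s)\min\{|v|,1\}$ does not increase the energy, so the direct method gives a minimizer with $0\leq v\leq1$ for $s\geq0$. Testing with $\sgn(s)\min\{|s|/\e,1\}$ gives $E_\e(v)\leq C$, with $C$ independent of $\e$.

The first variation of $E_\e$ at $v$ is unchanged if the test function is averaged over $\mathrm O(n)$ and replaced by its odd part, so it vanishes for all test functions. Thus $v$ is a smooth solution on $S^n$, and $v'(\pm L)=0$ by rotational symmetry. Integrating the equation, we get
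\begin{equation}\label{flux}
\rho(s)^{n-1}v'(s)=-\e^{-2}\int_s^L\rho^{n-1}W'(v)\geq0,\qquad 0\leq s<L .
\end{equation}
Hence $v$ is nondecreasing. As $W$ decreases on $[0,1]$, this gives $W(v(a))\vol\{0<s<a\}\leq C\e$, and so $v_\e(a)\to1$. In particular $v(L)>0$ for small $\e$, while $v(L)<1$ by the strong maximum principle. The inequality in \eqref{flux} is therefore strict.
\end{proof}

\subsection{The sliding argument}

Fix $\alpha\in(0,1)$ such that $W'$ is strictly increasing on $[\alpha,1]$, and hence also on $[-1,-\alpha]$. No symmetry is required of the solution $u$ in the next statement.

\begin{prop}\label{slide}
Let $v$ be as in Lemma \ref{odd}, and let $a\in(0,L)$ satisfy $v(a)\geq\alpha$. If $u$ solves \eqref{AC} with the same $\e$ and $u\geq\alpha$ on $\{s\geq-a\}$, then $u\equiv1$.
\end{prop}

\begin{proof}
First, $u\geq v$. Otherwise $u-v$ has a negative minimum at some point $p$. If $s(p)\geq-a$ then $\alpha\leq u(p)<v(p)$, and if $s(p)<-a$ then $u(p)<v(p)\leq-\alpha$. In both cases we reach the contradiction
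\[0\leq\e^2\Delta(u-v)(p)=W'(u(p))-W'(v(p))<0 .\]

Next, for $0\leq c\leq 2L$, consider the Lipschitz function on $S^n$ given by
\[w_c=v\big(\min\{s+c,L\}\big).\]
By \eqref{h} and Lemma \ref{odd},
\begin{equation}\label{sub}
\Delta w_c-\e^{-2}W'(w_c)=
\begin{cases}
\big(h(s)-h(s+c)\big)\,v'(s+c)\geq0, & -L<s<L-c,\\[2pt]
-\e^{-2}W'(v(L))>0, & L-c<s<L .
\end{cases}
\end{equation}
Since $v'(L)=0$, the function $\rho^{n-1}w_c'$ is Lipschitz on $[-L,L]$, and it vanishes at both ends. Integration by parts in $s$ therefore produces no terms at $s=L-c$ or at the poles, and $w_c$ is a subsolution on all of $S^n$.

Since $w_0=v\leq u$, there is a largest $c\in[0,2L]$ with $w_c\leq u$. We cannot have $w_c\equiv u$: if $c=0$ the two functions differ on $\Sigma_0$, and if $c>0$ then $w_c$ is not a solution, by \eqref{sub}. So $w_c<u$ by the strong maximum principle. By compactness this inequality persists when $c$ is slightly increased, and hence $c=2L$. Thus $u>v(L)>0$, and $\int_{S^n}W'(u)=\e^2\int_{S^n}\Delta u=0$ forces $u\equiv1$.
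\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{odd}, for each $y\in(-1,1)$ and small $\e$, the level set $\{v_\e=y\}$ is a single parallel sphere, which tends to $\Sigma_0$ as $\e\to0$. Parallel spheres have bounded area, so dominated convergence in \eqref{varifold} gives $V_{v_\e}\to\sigma|\Sigma_0|$. This proves the first assertion.

Now let $t\neq0$, and suppose that $\Sigma_t$ is the limit interface of solutions $u_j$ with some multiplicity $m\geq1$. After composing with $\tau$ if needed, $\Sigma_t=\{s=-2a\}$ with $a>0$. The set $\{s\geq-a\}$ is compact, connected and disjoint from $\Sigma_t$. By \eqref{uniform}, for large $j$ one of the solutions $\pm u_j$ is at least $\alpha$ on this set. Also $v_{\e_j}(a)\geq\alpha$ for large $j$. Proposition \ref{slide} shows that $u_j$ is constant. Then $V_{u_j}=0$, contrary to $V_{u_j}\to m\sigma|\Sigma_t|$.
\end{proof}

\begin{rmk}\label{index}
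The nonexistence proof makes no assumption on the Morse index. For readers who include an index bound in the definition of limit interface, we check that $v=v_\e$ satisfies one. It suffices to consider smooth variations $\phi$ supported away from the poles, since these are dense in $W^{1,2}(S^n)$. Expand $\phi=\sum_k\phi_k(s)Y_k$ in orthonormal spherical harmonics on $S^{n-1}$, with eigenvalues $\lambda_k\geq0$. The second variation of $E_\e$ is $\e\sum_kQ_k$, where
\begin{align*}
Q_k&=\int_{-L}^L\Big[(\phi_k')^2+\big(\e^{-2}W''(v)+\lambda_k\rho^{-2}\big)\phi_k^2\Big]\rho^{n-1}ds\\
&=\int_{-L}^L\Big[(v')^2\big((\phi_k/v')'\big)^2+\big(h'+\lambda_k\rho^{-2}\big)\phi_k^2\Big]\rho^{n-1}ds .
\end{align*}
Here we integrated by parts and used the differentiated equation $\Delta v'=(\e^{-2}W''(v)-h')v'$. If $\phi_k(0)=0$, the first line is nonnegative, by the minimality of $v$ applied to the odd extension of each half of $\phi_k$. The second line is nonnegative whenever $\lambda_k\geq\Lambda:=\sup\rho^2|h'|$, and $\Lambda$ is finite by \eqref{h}. So the index is at most $\#\{k:\lambda_k<\Lambda\}$, which does not depend on $\e$.
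\end{rmk}

\begin{rmk}
Hypothesis (ii) serves only to make the spheres $\Sigma_t$ minimal, and the curvature assumption was used only to obtain $h'\leq0$. We also did not need the monotonicity of $W'(y)/y$, on which the comparison lemma of \cite{GMN} is based. On the other hand, our barriers rely on the $\mathrm O(n)$-invariance assumed in Theorem A, whereas the Frankel-type theorem of \cite{CG,H} requires no symmetry.
\end{rmk}

\end{document}
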